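\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Mean equicontinuity and discrete spectrum: a short proof by averaging over Besicovitch balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Garc\'{\i}a-Ramos' dichotomy for ergodic topological systems. Such a system either has discrete spectrum, is $\mu$-mean equicontinuous and has zero sequence entropy, or else it is $\mu$-mean sensitive, is $\mu$-mean expansive and has a $\mu$-mean sensitive pair.

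The main step is to average a function over Besicovitch balls. This is a compact operator that commutes with the action, so its range is spanned by eigenfunctions. For small balls it almost fixes every Lipschitz function.

The proof uses only the ergodic theorems, Lusin's theorem and the spectral theorem for compact operators. It also gives the equivalence of discrete spectrum and $\mu$-mean equicontinuity for non-ergodic measures.
\end{abstract}

\tableofcontents

\section{Introduction}

A topological dynamical system $(X,T)$ with an invariant measure $\mu$ can be orderly in two apparently different ways. One is spectral: the eigenfunctions span $L^{2}(\mu)$, and we speak of discrete spectrum. The other is metric: nearby points have orbits that are close most of the time. The second property is Fomin's mean equicontinuity \cite{Fomin}. When it is only required on compact sets of measure arbitrarily close to one, it is called $\mu$-mean equicontinuity.

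Garc\'{\i}a-Ramos \cite{GR} proved that for ergodic $\mu$ discrete spectrum and $\mu$-mean equicontinuity are the same property, and that their failure is a strong form of sensitivity. His theorem, which relates six conditions, is Corollary \ref{principal} below. That mean equicontinuous systems have discrete spectrum was found independently by Li, Tu and Ye \cite{LTY}.

The proof in \cite{GR} uses the Halmos--von Neumann representation theorem \cite{HvN}, Kushnirenko's theory of sequence entropy \cite{Kush,KL}, a result on factors, and a version of Lusin's theorem for non-separable targets. Garc\'{\i}a-Ramos and Marcus \cite{GM} found a route without entropy. They attach a pseudometric to each $L^{2}$ function and characterize the almost periodic functions through it. They then quote the theorem that identifies these functions with the closed span of the eigenfunctions. Further arguments relate sensitivity, expansivity and equicontinuity to one another, and lead back from functions to the metric of $X$. An approach by partitions appears in \cite{Li}. The extensions to non-ergodic measures and amenable groups \cite{HLTXY,Yu,YZZ,LYZ} go through complexity functions and, again, almost periodicity.

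Here we obtain the eigenfunctions directly from the metric. Let $\rho(x,y)$ be the upper mean distance between the orbits of $x$ and $y$, and suppose that the $\rho$-balls of radius $\varepsilon$ have positive measure. Replace $f(x)$ by the average of $f$ over the ball centered at $x$. This operation is compact and commutes with the action, so the new function lies in the closed span $\E$ of the eigenfunctions. By Fatou's lemma it is also close to $f$ when $f$ is Lipschitz. The outcome is one inequality (Theorem \ref{expansive}): if $X$ has diameter at most $1$ and $f$ is $1$-Lipschitz, then
\[
\rho(x,y)\geq\dist(f,\E)^{2}\quad\text{for almost every pair }(x,y).
\]

Thus the failure of discrete spectrum leads at once to expansivity, which on its face is the strongest of the sensitivity properties. From there a single cycle suffices:
\begin{align*}
\text{no discrete spectrum} &\Longrightarrow \mu\text{-mean expansive}\\
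&\Longrightarrow \text{a }\mu\text{-mean sensitive pair exists}\\
&\Longrightarrow \mu\text{-mean sensitive}\\
&\Longrightarrow \text{not }\mu\text{-mean equicontinuous}\\
&\Longrightarrow \text{no discrete spectrum.}
\end{align*}
No almost periodic functions, group rotations, factors, complexity functions or separability arguments for $\rho$ are needed. The sixth condition, zero sequence entropy, is tied to the others by Kushnirenko's theorem. We derive this from the same averaging lemma (Theorem \ref{null}), so it need not be quoted either.

The ingredients have a history. Producing finite dimensional invariant subspaces from an invariant kernel, and letting the kernel concentrate on the diagonal, is the method of Peter and Weyl \cite{PW}. Invariant kernels are also standard in the study of weak mixing \cite{Fur}. The closest antecedent of our main step that we know is due to Vershik \cite[Proposition 2]{Ver} (see also \cite{VZP}). He obtains discrete spectrum from an invariant separable metric, using the description of the invariant functions on $X\times X$. Theorem \ref{equi} follows the approximation by eigenfunctions in \cite{GM,YZZ}. Theorem \ref{pairs} is a condensed form of the compactness argument in \cite{GR}, and the inductive choice of a sequence in Theorem \ref{null} goes back to \cite{Kush}. What we contribute is the use of Lemma \ref{averaging} on Besicovitch balls, and the resulting short path through all six conditions.

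We work from the start with the countable abelian actions allowed in \cite[Section 5]{GR}. In Section 4 we remove ergodicity from the equivalence between discrete spectrum and $\mu$-mean equicontinuity.

\section{Topological dynamical systems}

Throughout, $\G$ is a countable abelian cancellative semigroup with identity. It comes with a \textbf{F\o lner sequence}, that is, non-empty finite sets $F_{n}\subset\G$ with $|(s+F_{n})\triangle F_{n}|/|F_{n}|\rightarrow0$ for all $s\in\G$. The basic example is $\mathbb{Z}_{+}^{r}$ with the cubes $[0,n]^{r}$.

A \textbf{topological dynamical system (TDS)} $(X,T)$ consists of a compact metric space $(X,d)$ and an action of $\G$ on it by continuous maps $T^{i}$. On $X\times X$ we write $T^{i}(x,y):=(T^{i}x,T^{i}y)$. For a bounded function $\varphi$ on $X$ or on $X\times X$ we set
\[
\Av_{n}\varphi:=\frac{1}{|F_{n}|}\sum_{i\in F_{n}}\varphi\circ T^{i}.
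\]
The F\o lner property gives $\Av_{n}(\varphi\circ T^{s})-\Av_{n}\varphi\rightarrow0$. Hence, for real $\varphi$, the function $\limsup_{n}\Av_{n}\varphi$ is invariant under every $T^{s}$.

\subsection{The Besicovitch pseudometric}

\begin{definition}
For $W\subset X\times X$ let $D_{W}:=\limsup_{n}\Av_{n}1_{W}$. Thus $D_{W}(x,y)$ is the \textbf{upper density} of the set of times at which $(x,y)$ visits $W$. Let $\Delta_{\delta}:=\{(x,y):d(x,y)>\delta\}$. The \textbf{Besicovitch pseudometric} and its \textbf{averaged form} are
\[
d_{b}(x,y):=\inf\{\delta>0:D_{\Delta_{\delta}}(x,y)<\delta\},\qquad\rho:=\limsup_{n}\Av_{n}d.
\]
\end{definition}

Passing from $d$ to $\min\{d,1\}$ changes neither the topology nor $d_{b}$, so we assume $d\leq1$. The function $\rho$ is an invariant Borel pseudometric. Averaging the inequalities $\delta1_{\Delta_{\delta}}\leq d\leq\delta+1_{\Delta_{\delta}}$ gives
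\begin{equation}
\delta D_{\Delta_{\delta}}\leq\rho\leq\delta+D_{\Delta_{\delta}},\label{compare}
\end{equation}
and therefore $d_{b}^{2}\leq\rho\leq2d_{b}$. For this reason the definitions of \cite{GR}, which are phrased with $d_{b}$, keep their meaning when phrased with $\rho$. We state them with $\rho$.

\subsection{Invariant measures}

Let $\mu$ be an invariant Borel probability measure. We write $\mu^{2}$ for $\mu\times\mu$ and $\mathcal{B}_{X}^{+}$ for the family of Borel sets of positive measure. The norm $\|\cdot\|$ and the distance $\dist$ are those of the complex space $L^{2}(\mu)$, on which the operators $U_{i}f:=f\circ T^{i}$ are commuting isometries.

\begin{definition}
A non-zero $e\in L^{2}(\mu)$ is an \textbf{eigenfunction} if for each $i\in\G$ we have $U_{i}e=\lambda_{i}e$ with a scalar $\lambda_{i}$ (necessarily $|\lambda_{i}|=1$). We denote the closed span of the eigenfunctions by $\E$. The system has \textbf{discrete spectrum} if $\E=L^{2}(\mu)$.
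\end{definition}

Commuting isometries of a finite dimensional Hilbert space are simultaneously diagonalizable. Hence every finite dimensional invariant subspace is contained in $\E$, and discrete spectrum can equally be defined through such subspaces.

\begin{definition}
We call $(X,\mu,T)$ an \textbf{ergodic TDS} if the invariant functions in $L^{2}(\mu)$ are constant and the pointwise ergodic theorem holds along $F_{n}$, that is, $\Av_{n}1_{A}\rightarrow\mu(A)$ almost everywhere for each Borel set $A$.
\end{definition}

The second requirement is the one made in \cite[Section 5]{GR}. It follows from the first for cubes in $\mathbb{Z}_{+}^{r}$ \cite[Chapter 6]{Krengel} and for tempered F\o lner sequences in groups \cite{Lind}. By uniform approximation it gives $\Av_{n}h\rightarrow\int h\,d\mu$ almost everywhere for every bounded Borel function $h$.

\section{Measure theoretical results}

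In this section $(X,\mu,T)$ is an ergodic TDS. We prove the implications in the cycle of the introduction, add sequence entropy, and collect the results in Corollary \ref{principal}.

\subsection{$\mu$-Mean equicontinuity}

\begin{definition}
The system is \textbf{$\mu$-mean equicontinuous} if for each $\kappa>0$ there is a compact set $M$ with $\mu(M)>1-\kappa$ such that, for every $x\in M$, we have $\rho(x,y)\rightarrow0$ as $y\rightarrow x$ within $M$.
\end{definition}

\begin{theorem}
\label{equi}If $(X,\mu,T)$ has discrete spectrum, then it is $\mu$-mean equicontinuous.
\end{theorem}

\begin{proof}
The modulus of an eigenfunction is invariant and hence constant, so we may represent eigenfunctions by bounded Borel functions.

Fix $m\geq1$ and a finite Borel partition $\mathcal{P}$ into sets of diameter at most $1/m$. For each $B\in\mathcal{P}$ choose a finite sum $g_{B}$ of eigenfunctions, so that $h_{m}:=\sum_{B}|1_{B}-g_{B}|$ has integral at most $1/m$. Let $L_{m}$ be the finite list of all the summands of all the $g_{B}$. Then
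\[
d(x,y)\leq\frac{1}{m}+\sum_{B\in\mathcal{P}}|1_{B}(x)-1_{B}(y)|\leq\frac{1}{m}+h_{m}(x)+h_{m}(y)+\sum_{e\in L_{m}}|e(x)-e(y)|.
\]
Take a Borel set $X_{m}$ of full measure on which $\Av_{n}h_{m}\rightarrow\int h_{m}\,d\mu$ and on which the eigenfunction equations hold for all $e\in L_{m}$ and $i\in\G$. For $x,y\in X_{m}$ the last sum does not change when $(x,y)$ is replaced by $T^{i}(x,y)$. Averaging over $i$, we get
\begin{equation}
\rho(x,y)\leq\frac{3}{m}+\sum_{e\in L_{m}}|e(x)-e(y)|\qquad(x,y\in X_{m}).\label{upper}
\end{equation}
By Lusin's theorem there is a compact set $M\subset\bigcap_{m}X_{m}$ with $\mu(M)>1-\kappa$ on which the countably many functions in the lists $L_{m}$ are all continuous. As $y\rightarrow x$ within $M$, (\ref{upper}) gives $\limsup\rho(x,y)\leq3/m$ for every $m$.
\end{proof}

\subsection{$\mu$-Mean sensitivity}

\begin{definition}
The system is \textbf{$\mu$-mean sensitive} if, for some $\varepsilon>0$, every $A\in\mathcal{B}_{X}^{+}$ contains points $p,q$ with $\rho(p,q)>\varepsilon$. It is \textbf{$\mu$-mean expansive} if, for some $\varepsilon>0$, we have $\rho>\varepsilon$ $\mu^{2}$-almost everywhere.
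\end{definition}

\begin{proposition}
\label{exclusive}A $\mu$-mean equicontinuous system is not $\mu$-mean sensitive.
\end{proposition}

\begin{proof}
Take $M$ of positive measure as in the definition, and $x$ in the support of $\mu|_{M}$. The sets $\{y\in M:d(x,y)\leq\delta\}$ have positive measure, and their $\rho$-diameters tend to zero with $\delta$.
\end{proof}

\bigskip The next lemma is the heart of the proof. A Borel set $R\subset X\times X$ is called \textbf{symmetric and invariant} if $1_{R}(x,y)=1_{R}(y,x)=1_{R}(T^{i}x,T^{i}y)$ almost everywhere, for all $i\in\G$.

\begin{lemma}
\label{averaging}Let $R\subset X\times X$ be symmetric and invariant, with $a:=\mu^{2}(R)>0$. Then every $f\in L^{2}(\mu)$ satisfies
\[
\dist(f,\E)^{2}\leq\frac{1}{a}\int_{R}|f(x)-f(y)|^{2}\,d\mu^{2}(x,y).
\]
\end{lemma}

\begin{proof}
The operator $Kf(x):=\int1_{R}(x,y)f(y)\,d\mu(y)$ is self-adjoint and Hilbert--Schmidt, hence compact. It commutes with the action, since by the invariance of $R$ and of $\mu$
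\[
KU_{i}f(x)=\int1_{R}(T^{i}x,T^{i}y)f(T^{i}y)\,d\mu(y)=Kf(T^{i}x).
\]
Its eigenspaces with non-zero eigenvalue are thus finite dimensional and invariant, so they lie in $\E$. By the spectral theorem the whole range of $K$ lies in $\E$.

The function $K1$ is invariant and has integral $a$, so it equals $a$ almost everywhere. Therefore $a^{-1}Kf(x)$ is the average of $f$ over $\{y:(x,y)\in R\}$, and Jensen's inequality gives
\[
|f(x)-a^{-1}Kf(x)|^{2}\leq\frac{1}{a}\int1_{R}(x,y)|f(x)-f(y)|^{2}\,d\mu(y).
\]
Integrate in $x$ and use that $a^{-1}Kf\in\E$.
\end{proof}

\begin{theorem}
\label{expansive}Let $f:X\rightarrow\mathbb{R}$ be $1$-Lipschitz. Then $\rho\geq\dist(f,\E)^{2}$ $\mu^{2}$-almost everywhere. In particular, if $(X,\mu,T)$ does not have discrete spectrum, then it is $\mu$-mean expansive.
\end{theorem}

\begin{proof}
Suppose that the symmetric and invariant set $R:=\{\rho\leq\varepsilon\}$ has measure $a>0$. We have $|f(x)-f(y)|^{2}\leq d(x,y)$, and $\int_{R}d\,d\mu^{2}=\int_{R}\Av_{n}d\,d\mu^{2}$ for all $n$ by invariance. Lemma \ref{averaging} and Fatou's lemma (applied to $1-\Av_{n}d\geq0$) give
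\[
\dist(f,\E)^{2}\leq\limsup_{n}\frac{1}{a}\int_{R}\Av_{n}d\,d\mu^{2}\leq\frac{1}{a}\int_{R}\rho\,d\mu^{2}\leq\varepsilon.
\]
So $\{\rho\leq\varepsilon\}$ is a null set for every $\varepsilon<\dist(f,\E)^{2}$, which is the first claim.

The real $1$-Lipschitz functions span a dense subspace of $L^{2}(\mu)$. If $\E\neq L^{2}(\mu)$, then one of them is at positive distance from $\E$.
\end{proof}

\subsection{$\mu$-Mean sensitive pairs}

\begin{definition}
A set $W\subset X\times X$ is \textbf{negligible} if for each $\delta>0$ there is $A\in\mathcal{B}_{X}^{+}$ with $D_{W}\leq\delta$ on $A\times A$. A pair $(x,y)$ with $x\neq y$ is a \textbf{$\mu$-mean sensitive pair} if $V\times V^{\prime}$ is not negligible for any open sets $V\ni x$ and $V^{\prime}\ni y$.
\end{definition}

Written out, the condition asks that for all such $V,V^{\prime}$ there be $\varepsilon>0$ such that every $A\in\mathcal{B}_{X}^{+}$ contains $p,q$ with $D_{V\times V^{\prime}}(p,q)>\varepsilon$. This is the form used in \cite{GR}.

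\begin{theorem}
\label{pairs}A $\mu$-mean expansive system has a $\mu$-mean sensitive pair. A system with a $\mu$-mean sensitive pair is $\mu$-mean sensitive.
\end{theorem}

\begin{proof}
The union of two negligible sets $W,W^{\prime}$ is negligible. Indeed, let $A,A^{\prime}$ be the sets they provide for a given $\delta$. Almost every point visits $A^{\prime}$, so $A^{\prime\prime}:=A\cap T^{-s}A^{\prime}$ has positive measure for some $s$. Since $D_{W^{\prime}}$ is invariant, $D_{W\cup W^{\prime}}\leq D_{W}+D_{W^{\prime}}\circ T^{s}\leq2\delta$ on $A^{\prime\prime}\times A^{\prime\prime}$.

Suppose there is no $\mu$-mean sensitive pair, and let $\delta>0$. Finitely many negligible open sets cover the compact set $\{d\geq\delta\}$, so $\Delta_{\delta}$ is negligible. By (\ref{compare}) we have $\rho\leq2\delta$ on $A\times A$ for some $A\in\mathcal{B}_{X}^{+}$. As $\delta$ is arbitrary, the system is not $\mu$-mean expansive.

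If $(x,y)$ is a $\mu$-mean sensitive pair, choose $\delta>0$ and neighbourhoods with $V\times V^{\prime}\subset\Delta_{\delta}$. By (\ref{compare}) we have $\rho\geq\delta D_{V\times V^{\prime}}$, so the system is $\mu$-mean sensitive.
\end{proof}

\subsection{Discrete spectrum and sequence entropy}

The cycle is now closed. It remains to attach the sixth condition. We write $H$ for Shannon entropy, with natural logarithms.

\begin{definition}
The system is \textbf{$\mu$-null} if $\frac{1}{n}H(\bigvee_{k=1}^{n}T^{-s_{k}}\mathcal{P})\rightarrow0$ for every finite Borel partition $\mathcal{P}$ and every sequence $(s_{k})$ in $\G$.
\end{definition}

For a finite partition $\mathcal{Q}$ let $N_{\mathcal{Q}}f:=f-\mathbb{E}(f\mid\mathcal{Q})$. If $B$ is a Borel set and $p:=\mathbb{E}(1_{B}\mid\mathcal{Q})$, then $\|N_{\mathcal{Q}}1_{B}\|^{2}=\int p(1-p)\,d\mu$. The inequality $\log t\leq t-1$, taken at $t=p$ and at $t=p^{-1/2}$, gives
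\[
p(1-p)\leq-p\log p\leq2\sqrt{p}\,(1-\sqrt{p})\leq2\sqrt{p(1-p)}.
\]
Integrating, using Cauchy--Schwarz on the right, and summing over the atoms of $T^{-i}\mathcal{P}$, we obtain
\begin{equation}
\sum_{B\in\mathcal{P}}\|N_{\mathcal{Q}}U_{i}1_{B}\|^{2}\leq H(T^{-i}\mathcal{P}\mid\mathcal{Q})\leq2\sum_{B\in\mathcal{P}}\|N_{\mathcal{Q}}U_{i}1_{B}\|.\label{entropy}
\end{equation}

We also use the mean ergodic theorem, which holds along any F\o lner sequence: for $\varphi\in L^{2}(\mu^{2})$, the averages $\Av_{n}\varphi$ converge in norm to the orthogonal projection of $\varphi$ onto the invariant functions. (As usual, the averages of $\psi-\psi\circ T^{s}$ tend to zero, and a function orthogonal to all such differences is invariant.)

\begin{theorem}[\cite{Kush,KL}]
\label{null}The system $(X,\mu,T)$ is $\mu$-null if and only if it has discrete spectrum.
\end{theorem}

\begin{proof}
Assume discrete spectrum. Take finite partitions $\mathcal{Q}_{m}$ whose atoms have diameter at most $1/m$. Then $\|N_{\mathcal{Q}_{m}}f\|\rightarrow0$ for continuous $f$, and so for all $f\in L^{2}(\mu)$. Consequently $\sup_{i}\|N_{\mathcal{Q}_{m}}U_{i}f\|\rightarrow0$ when $f$ is an eigenfunction. This extends to all $f\in\E=L^{2}(\mu)$, because the operators $N_{\mathcal{Q}_{m}}U_{i}$ are contractions. By (\ref{entropy}), for each $\mathcal{P}$ we have $\eta_{m}:=\sup_{i}H(T^{-i}\mathcal{P}\mid\mathcal{Q}_{m})\rightarrow0$. Since
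\[
H\Bigl(\bigvee_{k=1}^{n}T^{-s_{k}}\mathcal{P}\Bigr)\leq H(\mathcal{Q}_{m})+n\eta_{m},
\]
the system is $\mu$-null.

Now assume that the spectrum is not discrete. Choose a Borel set $B$ with $c:=\frac{1}{2}\dist(1_{B},\E)^{2}>0$, and let $\mathcal{P}:=\{B,B^{c}\}$. Put $\varphi(x,y):=|1_{B}(x)-1_{B}(y)|^{2}$ and let $\varphi^{\ast}$ be the $L^{2}$ limit of $\Av_{n}\varphi$. The set $R:=\{\varphi^{\ast}\leq c\}$ is symmetric and invariant, and $\int_{R}\varphi\,d\mu^{2}=\int_{R}\varphi^{\ast}\,d\mu^{2}\leq c\mu^{2}(R)$. By Lemma \ref{averaging} it must be a null set.

Given a finite partition $\mathcal{Q}$, consider the probability measure
\[
\nu:=\sum_{A\in\mathcal{Q},\ \mu(A)>0}\frac{1}{\mu(A)}\,\mu^{2}|_{A\times A},
\]
which has bounded density with respect to $\mu^{2}$. We have $\int\Av_{n}\varphi\,d\nu\rightarrow\int\varphi^{\ast}\,d\nu>c$. Hence for some $i\in\G$
\[
c<\int\varphi\circ T^{i}\,d\nu=2\|N_{\mathcal{Q}}U_{i}1_{B}\|^{2}\leq H(T^{-i}\mathcal{P}\mid\mathcal{Q}).
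\]
The equality comes from expanding the square on each $A\times A$, and the last inequality is (\ref{entropy}). Choose $s_{n}$ inductively as such an $i$ for $\mathcal{Q}=\bigvee_{k<n}T^{-s_{k}}\mathcal{P}$. The chain rule gives $H(\bigvee_{k=1}^{n}T^{-s_{k}}\mathcal{P})>nc$, so the system is not $\mu$-null.
\end{proof}

\begin{remark}
The $s_{n}$ just chosen are distinct, and every subsequence satisfies the same entropy bound. So for $\G=\mathbb{Z}_{+}$ nothing changes if $\mu$-nullness is defined with increasing sequences only.
\end{remark}

We can now state the theorem of \cite{GR} in full.

\begin{corollary}
\label{principal}Let $(X,\mu,T)$ be an ergodic TDS. The three properties in each column are equivalent to one another, and exactly one of the two columns holds:
\[
\begin{array}{c|c}
\text{discrete spectrum} & \mu\text{-mean expansive}\\
\mu\text{-mean equicontinuous} & \mu\text{-mean sensitive}\\
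\mu\text{-null} & \text{has a }\mu\text{-mean sensitive pair}
\end{array}
\]
\end{corollary}

\begin{proof}
Theorem \ref{expansive}, Theorem \ref{pairs}, Proposition \ref{exclusive} and Theorem \ref{equi}, in this order, give the cycle of implications in the introduction. Theorem \ref{null} adds $\mu$-nullness.
\end{proof}

\section{Non-ergodic measures}

The two main arguments need very little change when $\mu$ is only invariant. This gives a direct proof of a result obtained through complexity functions in \cite{HLTXY}, and in \cite{YZZ} for amenable groups.

We assume that for every bounded Borel function $h$ the averages $\Av_{n}h$ converge almost everywhere. This again holds for cubes and for tempered F\o lner sequences in groups \cite{Krengel,Lind}. The limit $h^{\ast}$ has the same integral as $h$.

\begin{theorem}
Under this assumption, a TDS with an invariant measure $\mu$ has discrete spectrum if and only if it is $\mu$-mean equicontinuous.
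\end{theorem}

\begin{proof}
Assume discrete spectrum. An eigenfunction $e$ is the $L^{2}$ limit of the bounded eigenfunctions $e1_{\{|e|\leq t\}}$ as $t\rightarrow\infty$. So we can repeat the proof of Theorem \ref{equi}, and we do so with $2^{-m}$ in place of $1/m$. Instead of (\ref{upper}) we get, for $x$ and $y$ in a set of full measure,
\[
\rho(x,y)\leq2^{-m}+h_{m}^{\ast}(x)+h_{m}^{\ast}(y)+\sum_{e\in L_{m}}|e(x)-e(y)|.
\]
Since $\sum_{m}\int h_{m}^{\ast}\,d\mu<\infty$, we have $h_{m}^{\ast}\rightarrow0$ almost everywhere. Choose $M$ as before, asking in addition that on $M$ the functions $h_{m}^{\ast}$ be continuous and tend to zero pointwise. As $y\rightarrow x$ within $M$ we have $\limsup\rho(x,y)\leq2^{-m}+2h_{m}^{\ast}(x)$ for every $m$, so $\rho(x,y)\rightarrow0$.

Assume $\mu$-mean equicontinuity. Fix $\varepsilon>0$ and a real $1$-Lipschitz function $f$. Let $R:=\{\rho\leq\varepsilon\}$ and define $K$ as in Lemma \ref{averaging}. The first paragraph of that proof does not use ergodicity, so $Kf\in\E$ and $w:=K1$ is invariant. As in Proposition \ref{exclusive}, $w$ is positive on the support of $\mu|_{M}$ for each $M$ in the definition of $\mu$-mean equicontinuity. Hence $w>0$ almost everywhere.

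Multiplication by a bounded invariant function preserves $\E$. So the bounded function $Kf/w$, which is the $L^{2}$ limit of $1_{\{w>t\}}Kf/w$ as $t\downarrow0$, belongs to $\E$. The weight $k(x,y):=1_{R}(x,y)/w(x)$ is invariant and has integral one. By Jensen's inequality, invariance and Fatou's lemma,
\[
\|f-Kf/w\|^{2}\leq\int k\cdot d\;d\mu^{2}=\limsup_{n}\int k\cdot\Av_{n}d\;d\mu^{2}\leq\int k\cdot\rho\;d\mu^{2}\leq\varepsilon.
\]
Thus $\E$ contains every Lipschitz function, and $\E=L^{2}(\mu)$.
\end{proof}

\end{document}
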